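\documentclass[aps,prd,onecolumn,showpacs,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent{\it #1.\/}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{Einstein--Yang--Mills Black Hole Interiors:\\
       Endless Oscillations and a Simple Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~E.~Donets, D.~V.~Gal'tsov and M.~Yu.~Zotov found that the metric inside
an SU(2) Einstein--Yang--Mills (EYM) black hole oscillates with growing
amplitude (gr-qc/9612067), and Zotov explained how to follow the first
oscillations numerically. The arguments that the oscillations never end and
are generic have relied on a truncated two-dimensional system. Here the full
equations are treated rigorously. All interior solutions are classified, and
the infinitely oscillating ones are shown to form an open set of full
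measure. Successive oscillations obey a universal recurrence, which is proved
with sharp constants. For every node number, all sufficiently large
asymptotically flat colored black holes oscillate. There are also interiors
of a type missing from the earlier classification (gr-qc/9906024).
\end{abstract}
\pacs{04.20.Dw, 04.70.Bw, 11.15.Kc, 02.30.Hq}
\maketitle

\begin{flushright}
{\it ``And it must be a Cunning Trap,\\ so you will have to help me, Piglet.''\\
A. A. Milne}
\end{flushright}

We keep the notation of \cite{DGZ,Z97}. The static spherically symmetric
magnetic field is given by one function $W(r)$, the metric is
\[
 ds^2=N\sigma^2dt^2-N^{-1}dr^2-r^2d\Omega^2,\qquad N=\Delta/r^2,
\]
and with $U=W'/r$, $V=W^2-1$, $F=1-V^2/r^2$ the EYM equations are
\begin{equation}
 \Delta U'+FW'=WV/r,\qquad (\Delta/r)'+2\Delta U^2=F,\qquad
 (\ln\sigma)'=2rU^2. \label{eym}
\end{equation}
An {\it interior solution} starts at some $r_0>0$ from data $(W,W',\Delta)$
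with $\Delta<0$, and is continued inward over the largest interval
$(r_-,r_0]$ on which it exists with $\Delta<0$. A regular event horizon with
data $r_h$, $W_h=W(r_h)$ produces such a solution.

The oscillations were discovered numerically in \cite{DGZ} and confirmed in
\cite{BLM}. The method of \cite{Z97} passes them one at a time, and each new
one calls for a further logarithmic substitution. Approximate relations
between successive oscillations were derived in \cite{BLM,GDZ}; similar
cycles occur in a homogeneous model of mass inflation \cite{Page}. Smoller
and Wasserman proved that black hole solutions extend to all $r>0$ \cite{SW}.
The closest earlier work is \cite{Z00}, which states a classification near
$r=0$ and asserts that almost all solutions with $\Delta<0$ and
$W(0)\ne\pm1$ oscillate. Its argument uses the phase portrait in the
invariant hyperplane $r=0$. The orbits there are unbounded, and the terms
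which vanish at $r=0$ are not estimated along them. We shall see that the
list in \cite{Z00} is in fact incomplete. The study of these interiors
appears as Open Problem ix in \cite{VdM}. So three problems remain.

\head{Problem 1} Find all possible interiors, and decide which are generic.

\head{Problem 2} Describe the whole infinite sequence of oscillations.

\head{Problem 3} Prove that asymptotically flat black holes do oscillate.
\medskip

Our answers are as follows. We write $W_0$, $V_0$ for the limits of $W$, $V$
as $r\to0$.

\head{Theorem 1}
Every interior solution is of exactly one of five types; in the last four
$r_-=0$.
\begin{itemize}
\item[{\sf C}:] $r_->0$ is a Cauchy horizon: $W$ and $W'$ have finite limits
 there, and $\Delta$ has a simple zero.
\item[{\sf S}:] $W_0=\pm1$, $U$ has a finite limit, and $\Delta/r$ has a
 finite negative limit (Schwarzschild type).
\item[{\sf A}:] $W_0\ne\pm1$ is finite, $|W'|\to1$, and $\Delta\to-V_0^2$
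 (anti-Reissner--Nordstr\"om type).
\item[{\sf O}:] $W$ is eventually monotone, $W_0\ne\pm1$ is finite,
 $\limsup\Delta=0$, and $\liminf\Delta=-\infty$ (oscillating type).
\item[{\sf X}:] $W'$ and $W^2-1$ change sign infinitely often.
\end{itemize}
For every $r_0$, the data $(W,W',\Delta)$ of type {\sf O} form an open set,
and the remaining data have Lebesgue measure zero.

\head{Theorem 2}
For a solution of type {\sf O}, the set $\{|W'|>1\}$ near $r=0$ is an
infinite sequence of intervals. Let $P_k$ be the maximum of $|W'|$ on the
$k$-th interval, attained at $r_k$. Then $P_k\to\infty$, and
\begin{equation}
 P_{k+1}\sim\frac{\exp(P_k^2+1)}{2P_k},\qquad
 r_{k+1}\sim r_k\exp(-P_k^2-1), \label{law}
\end{equation}
where $\sim$ means that the ratio tends to $1$. The minimum of $|\Delta|$ on
the $k$-th interval and its maximum on the preceding gap satisfy
\begin{equation}
 |\Delta|_{\min}\sim 2V_0^2/P_k^2,\qquad
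 |\Delta|_{\max}\sim\sqrt{2/\e}\;V_0^2P_k. \label{ext}
\end{equation}
The number of oscillations above the radius $r$ is $\ln^*(1/r)+O(1)$, where
$\ln^*x$ is the number of logarithms needed to bring $x$ below $1$.
\medskip

By an {\it $n$-node black hole} we mean a solution with a regular event
horizon outside which $\Delta>0$, $|W|<1$, $\sigma$ is bounded, $W$ has
$n\ge1$ zeros, and $W\to\pm1$, $N\to1$ at infinity. These exist for all $r_h$
and $n$ \cite{SWY,BFM}.

\head{Theorem 3}
(a) There is a number $w_*\in(0.137,\,2-\sqrt3)$ such that, if $|W_h|$ lies
in a given compact subset of $(0,1)\setminus\{w_*\}$ and $r_h$ is large
enough, the interior is of type {\sf O}.

(b) For each $n$, every $n$-node black hole with sufficiently large $r_h$ has
an interior of type {\sf O}. For $n=1$, $|W_0|\to\sqrt3/2$ as
$r_h\to\infty$.

(c) For every sufficiently large $r_h$, some $W_h\in(0,1)$ gives type
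{\sf X}, and infinitely many give each of the types {\sf S} and {\sf C}.
\medskip

Let us first put (\ref{eym}) in a convenient form. A dot denotes $d/d\tau$,
where $\tau=\ln(1/r)$, and $c$, $C$ denote positive constants. Set
\[
 p=-W',\qquad u=p/r,\qquad \mu=-\sigma\Delta/r>0,\qquad \Pi=\mu u ,
\]
so that $\Pi$ is the approximate first integral of \cite{DGZ}. Then
\begin{equation}
 \dot W=rp,\qquad \dot\sigma=-2p^2\sigma,\qquad
 \dot\mu=-\frac\sigma r(V^2-r^2),\qquad \dot\Pi=-\frac\sigma r WV .
 \label{sys}
\end{equation}
We may change the signs of $W$ and $\Pi$ together, and may multiply
$\sigma,\mu,\Pi$ by a positive constant. Call a zero of $\Pi$ a {\it turn},
and a zero of $V$ a {\it crossing}. By uniqueness both are simple zeros
unless $W$ is constant. After a turn, $W$ moves toward ${\rm sgn}\,W$, and
$|\Pi|$ grows until the next crossing. So any two turns are separated by a
crossing.

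The proofs rest on the functions
\[
 \nu=\mu+r\sigma,\qquad H=\sigma V^2/r+2\mu p^2,\qquad
 L=H+2\nu,\qquad B=H+\mu-r\sigma .
\]
Since $\mu p^2=r^2\Pi^2/\mu=\Pi\dot W$, system (\ref{sys}) gives
$\dot H=\sigma V^2/r-4\mu p^2-2r\sigma p^2$, and hence
\begin{equation}
 \dot\nu=-\sigma V^2/r-2r\sigma p^2,\qquad
 \dot L=\dot\nu-4p^2\nu,\qquad
 \dot B=2r\sigma-4\mu p^2>-2B. \label{mon}
\end{equation}
Thus $\nu$ and $L$ are positive and nonincreasing, $B/r^2$ increases, and
\begin{equation}
 -\dot L\ge H+2p^2\nu,\qquad -\dot L\ge4p^2\nu\ge4\Pi\dot W. \label{diss}
\end{equation}
In particular $H$ is integrable, so if $r_-=0$ and $\nu\to0$, then $L\to0$.
If the subscript $1$ marks an earlier point, the Cauchy--Schwarz inequality
gives
\begin{equation}
 (W-W_1)^2\le\tfrac14(r_1^2-r^2)\ln(\sigma_1/\sigma). \label{cs}
\end{equation}

We begin Problem 1 with the solutions that stop before $r=0$. For solutions
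defined in the far field, the next fact is essentially in \cite{SW}.

\head{Lemma 1}
If $r_->0$, the solution is of type {\sf C}. At $r_-$ the functions $\mu$,
$\Pi$, $\mu p^2$ tend to zero, $\sigma\to\sigma_->0$, and
$B\to\ell=\sigma_-(V_-^2-r_-^2)/r_->0$. Unless $W\equiv0$, the limits of $WV$
and $u$ are nonzero.

\head{Proof}
Put $g=\sigma(1+W^4)\le CL$. As $|\dot\mu|+|\dot\Pi|\le Cg$ and
$|\dot B|\le2L$, the functions $\mu,\Pi,B$ have limits. That of $\mu$ is
zero, for otherwise the solution continues. The limit $\ell$ of $B$ is
positive: otherwise $B<0$ throughout, which forces $V^2<r^2$ and $\dot\mu>0$.

Either $\sigma$ has a positive limit and $W$ converges, or $\sigma\to0$ and
$g\to0$ by (\ref{cs}). In both cases $2\mu p^2=B-\mu-\sigma(V^2-r^2)/r$ has a
limit. If it were positive, then near $r_-$
\[
 \dot g\le(-2p^2+C|p|)g\le-p^2g\le-c|\dot\mu|/\mu ,
\]
and $\ln\mu$ would be bounded. So $\mu p^2\to0$. Hence $\Pi\to0$ and
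$-\dot\mu\to\ell$, which implies $\sigma_->0$. By l'H\^opital's rule
$u\to W_-V_-/(V_-^2-r_-^2)$. If $W_-=0$, then on a short final interval of
length $\delta$ we have $\sup|u|\le C\sup|W|\le C^2\delta\sup|u|$, and
$W\equiv0$. \done

Now define
\[
 K=\frac L\Pi=\frac{V^2+2r^2-2\Delta(1+W'^2)}{\Delta U}.
\]
The {\it trap} is the open set of points at which $\Pi\ne0$, the closed
segment $I$ with ends $W$ and $W+K/4$ contains neither $1$ nor $-1$, and
$KW/V<1$.

\head{Lemma 2}
A solution that enters the trap stays there down to $r=0$, and its segments
$I$ are nested. A solution enters the trap if and only if $r_-=0$ and
$\liminf|V|>0$. In this case $W_0$ is finite, $\Pi\to\Pi_0\ne0$, and $K\to0$.

\head{Proof}
From (\ref{sys}) and (\ref{mon}) we get the exact identity
\[
 \frac{d}{d\tau}\Bigl(W+\frac K4\Bigr)
 =-\frac{\sigma}{4r\Pi}\bigl(V^2-KWV+6r^2p^2\bigr).
\]
Let $\Pi>0$. In the trap $W$ increases and $W+K/4$ decreases, so $I$ shrinks
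and $K$ decreases. Since $W/V$ is a decreasing function of $W$ on $I$, the
quantity $KW/V$ never exceeds the larger of $0$ and its initial value.
Finally $\Pi\ge cL\ge 2cr\sigma$, which excludes a turn and, by Lemma 1, a
horizon. This proves the first claim and the ``only if'' part.

Conversely, let $r_-=0$ and $\liminf|V|>0$. Eventually
$|\dot\Pi|\le-C\dot\mu$, so $\mu\to\mu_0$, $\Pi\to\Pi_0$, and
$|\Pi-\Pi_0|\le C(\mu-\mu_0)$. If $\mu_0>0$ or $\Pi_0=0$, then $u$ is
bounded, $\sigma\ge c$, and $\dot\mu\to-\infty$, which is absurd. Hence
$\nu\to0$, $L\to0$ and $K\to0$. By (\ref{diss}), $W$ converges. So the
solution enters the trap. \done

\head{Lemma 3}
A solution in the trap is of type {\sf A} or {\sf O}. For each compact set of
values of $W$ not containing $\pm1$ there is $\kappa>0$ such that the
solution is of type {\sf O} whenever, at one point, $W$ is in this set and
$10r<|K|<\kappa$. Type {\sf O} is open.

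\head{Proof}
Let $\Pi>0$ and let $K$ be small, so that the point is in the trap. We have
$K\ge2(1+p^2)/u$, so $r$, $1/u$, $W-W_0$ and $\Pi/\Pi_0-1$ are all $O(K)$,
uniformly on the compact set. Put $z=V_0^2\sigma/(r^2\Pi_0)$. Then exactly
\begin{equation}
 \dot p=p(\gamma pz-1),\qquad \dot z=2z(1-p^2),\qquad
 \gamma=\frac{(V^2-r^2-WV/u)\,\Pi_0}{V_0^2\,\Pi}=1+O(K), \label{pz}
\end{equation}
and also
\begin{equation}
 |\Delta|=(1+O(K))\frac{V_0^2}{pz},\qquad
 \frac Kr=(1+O(K))z+2p+\frac2p . \label{dk}
\end{equation}
For $\gamma\equiv1$, (\ref{pz}) is the truncated system of \cite{DGZ,BLM}.
The function $\Psi=z-\ln z+2p+2/p$ has compact sublevel sets and the single
minimum $\Psi(1,1)=5$. For $\gamma\equiv1$ it satisfies
$\dot\Psi=2(1-p)^2(1+p)/p$, so it strictly increases on every nonconstant
orbit.

It follows that, given $5<a<b$, a solution of (\ref{pz}) with
$\sup|\gamma-1|$ small cannot descend from $\Psi=b$ to $\Psi=a$. Indeed, such
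descents take a time bounded below, and their initial arcs would accumulate
on an arc of the truncated system which starts at $\Psi=b$ and stays in
$\Psi\le b$. So $\Psi$ has a limit, and the same argument excludes a limit in
$(5,\infty)$. The limit $5$ gives type {\sf A}.

Let $\Psi\to\infty$. Since $1/u\to0$ and $d(1/u)/d\tau=-\gamma rz$,
\[
 1/p(\tau)=\int_\tau^\infty \e^{\tau-\tau'}\gamma z\,d\tau' .
\]
If eventually $p\le1$, then $z$ is nondecreasing and $1/p\ge z/2$. So
$p\to0$, $\dot z\ge3z/2$, and the integral diverges. If eventually $p\ge1$,
then $z$ is nonincreasing and $1/p\le2z$. So $p\to\infty$, although
$\dot p\le\gamma p^2z\le-\dot z$. Thus $p-1$ changes sign infinitely often.
At $p=1$, $z$ is very large or very small. So these passages are transversal,
with $z\to\infty$ at the upward ones and $z\to0$ at the downward ones. By
(\ref{dk}) the type is {\sf O}.

On $\{\Psi\le7\}$ one has $z+2p+2/p<9$. So $10r<K<\kappa$ implies $\Psi>7$,
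and then $\Psi$ never descends to $6$. Every solution of type {\sf O} meets
this open condition at its late upward passages. \done

\head{Lemma 4}
If $r_-=0$ and $W$ tends monotonically to $v=\pm1$, the type is {\sf S}.

\head{Proof}
If $W\equiv v$, this is the Schwarzschild solution. Otherwise let $W$
increase, and put $\omega=(v-W)/r>0$. Then $\dot\omega=\omega-p$,
$V^2=(4+o(1))r^2\omega^2$, and $\dot\Pi=(2+o(1))\sigma\omega>0$.

Suppose that $\nu\to0$. By (\ref{diss}), $4r\omega\Pi\le L\to0$. So
$\Phi=L-\nu-4r\omega\Pi$ tends to zero, and
$\dot\Phi=-4r\sigma p^2-4r\omega\dot\Pi=(2+o(1))\dot\nu$. Hence
$\Phi=(2+o(1))\nu$, and eventually $H\ge4r\omega\Pi+\mu/2$. With
$\zeta=\sigma\omega/\Pi$ this reads
\begin{equation}
 (4+o(1))\zeta+2p/\omega\ge4+1/(2p\omega). \label{zeta}
\end{equation}
Therefore $\dot\zeta/\zeta=1-2p^2-p/\omega-(2+o(1))\zeta\le-1+o(1)$, and
$\zeta\to0$. Now (\ref{zeta}) gives $2p\ge3\omega+1/(2p)$. So $p\ge1/2$ and
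$\dot\omega\le-p/3\le-1/6$, contradicting $\omega>0$.

Thus $\nu$ and $\mu$ have a positive limit. By (\ref{diss}), $p^2$ is
integrable, so $\sigma$ has a positive limit and
$\omega=\int_\tau^\infty\e^{\tau-\tau'}p\,d\tau'$ is bounded. Then
$\Pi=O(\tau)$, so $p$ and $\omega$ are $O(\tau\e^{-\tau})$, and $\Pi$
converges. \done

Lemmas 1--4 show that the five types exhaust all solutions. To estimate the
size of type {\sf X} we need three more facts. Lemmas 5 and 7 are rigorous
forms of the ``plateau'' and the ``explosion'' described in \cite{BLM}.

\head{Lemma 5}
Take a sequence of solutions, and points on them (subscript $1$) at which
$W\to w\ne0$ while $r/V$, $V^2/\Delta$ and $uV$ tend to zero. Fix
$\theta\in(0,1)$. On all late members of the sequence, $\mu$ decreases to
$\theta\mu_1$, with $W=W_1+o(V_1)$ on the way. On arrival
\[
 \nu/\mu_1\to\theta,\qquad L/\mu_1\to1+\theta,\qquad
 \Pi V/\mu_1\to-(1-\theta)w .
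\]

\head{Proof}
As long as $\mu\ge\theta\mu_1$ and $|V/V_1-1|\le1/2$, we have $\dot\mu<0$ and
$d\Pi/d\mu=WV/(V^2-r^2)$, so $|u|\le C/|V_1|$. Hence
$|W-W_1|\le Cr_1^2/|V_1|=o(V_1)$, $p=o(1)$, and $\sigma\sim\sigma_1$. So the
bound on $V$ persists, and
$\mu_1-\mu=(1+o(1))\sigma_1V_1^2(1/r-1/r_1)$. Thus $\mu$ reaches
$\theta\mu_1$. Since $\sigma_1V_1^2/r_1=o(\mu_1)$, at that point
$\sigma V^2/r\sim(1-\theta)\mu_1$ and $r\sigma=o(\mu_1)$. The three limits
follow. \done

\head{Lemma 6}
For each $r_0$ there is $\varepsilon>0$ with the following property. Let $W$
be nonconstant, and let $|V|/r$, $|p|$, $1/|N|$ be at most $\varepsilon$ at a
point with $r\le r_0$. From then on, $W$ stays within $1/2$ of $v=1$ or of
$v=-1$, and there is at most one crossing. If there is one, a turn follows it.

\head{Proof}
Put $\eta=(W-v)/r$ and $\xi=V/r=(W+v)\eta$. By (\ref{sys}),
\begin{equation}
 \dot\eta=\eta+p,\qquad \dot p=-p+\frac{(\xi^2-1)p-W\xi}{|N|},\qquad
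 \frac{d|N|}{d\tau}=(1+2p^2)|N|+1-\xi^2. \label{eta}
\end{equation}
As long as $|\xi|\le\varepsilon^{-1/4}$, it follows that $|N|$ grows
exponentially, $|p|\le4\varepsilon^{3/4}$, and $W-v=O(\varepsilon^{3/4})$.
Where $\eta+p=0$, the derivative of $\eta+p$ is
$(1+O(\varepsilon^{1/2}))\eta$. So after a crossing $\eta$ and $\eta+p$ keep
a common sign, and $|\eta|$ increases.

If the bound on $\xi$ holds forever, then $p\to0$ and $\eta\to0$, so there is
no crossing. Otherwise, at the first point with $|\xi|=\varepsilon^{-1/4}$,
both $V^2/\Delta=\xi^2/N$ and $uV=p\xi$ are $O(\varepsilon^{1/2})$. For small
$\varepsilon$, Lemma 5 with $\theta=1/4$ leads without a crossing to a point
where $K=-(10/3+o(1))(W-v)$. This point is in the trap, and $W$ moves toward
$v$ from there on. \done

We also note that
\begin{equation}
 u>0,\quad u(V^2-r^2)>WV>0\quad\Longrightarrow\quad
 \text{no turn occurs before the next crossing.} \label{esc}
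\end{equation}
Indeed, $\dot u=\sigma[u(V^2-r^2)-WV]/(r\mu)$, so both $u$ and
$(V^2-r^2)/(WV)$ increase as long as $WV>0$. While $WV\le0$, $\Pi$ does not
decrease.

\head{Lemma 7}
For each $r_0$ there is $\Gamma_0$ with the following property. Let
$H\ge\Gamma(\nu+\sigma V^2/r)$ at a time $\tau_1$, where $r_1\le r_0$ and
$\Gamma\ge\Gamma_0$. Then the solution exists on $[\tau_1,\tau_1+1]$, and
$p^2\ge\Gamma/40$ there. If $\tau_1$ is a crossing, no turn occurs before the
next crossing.

\head{Proof}
On this interval (\ref{cs}) gives
$\sigma V^2/r\le C\sigma_1(V_1^2+r_1^2)/r_1\le CH_1/\Gamma$. Since
$|H-B|\le\nu\le H_1/\Gamma$ and $B\ge\e^{-2}B_1$, we get $2\mu p^2\ge H_1/20$
for large $\Gamma$. This excludes a horizon and gives $p^2\ge\Gamma/40$.

Let $W_1=v=\pm1$ and $p>0$, and suppose that there is no new crossing up to
$\tau_1+1$. At that time $W-v\ge r\sqrt{\Gamma/40}$. If $WV\le0$ there, $\Pi$
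grows until the next crossing. If $WV>0$, then $|V|$ and $V/W$ are at least
$W-v$. So $u(V^2-r^2)\ge WV\Gamma/80$, and (\ref{esc}) applies. \done

\head{Proof of Theorem 1}
Types {\sf S} and {\sf X} are disjoint by Lemma 6, and the other pairs are
clearly disjoint. It remains to show that {\sf C}, {\sf S}, {\sf A}, {\sf X}
are null sets. The type does not depend on the normalization of $\sigma$, so
we may work in the variables $(\ln\sigma,\mu,\Pi,W)$. In these variables
(\ref{sys}) is divergence free. Consequently, the number of transversal
passages through a piece of hypersurface in the extended phase space,
integrated over the initial data, is at most the flux through this piece.
Below, $j$ is an integer depending on the solution, and it is enough to treat
each $j$ separately.

For all $\tau>j$, a solution of type {\sf S} has $|V|\le jr^2$, with the
other variables bounded by $j$. One of type {\sf A} has $\mu\le jr$,
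$|\ln\sigma|\le j\tau$, and $|W|,|\Pi|\le j$. The volumes of these sets tend
to zero as $\tau\to\infty$. For all $\delta<1/j$, a solution of type {\sf C}
passes through $\{\mu=\delta\}$ with $|\Pi|\le j\delta$ and
$|W|,|\ln\sigma|,|\tau|\le j$. The flux through this set is $O(\delta)$. So
these three types are null.

Now fix a solution of type {\sf X}, starting at $\tau_0$. Let $b$ be the time
of the last crossing before some turn. There are arbitrarily large such $b$.
Put $v=W(b)$ and $\nu_b=\nu(b)$. By Lemma 7 and (\ref{diss}),
\begin{equation}
 H(b)\le\Gamma_0\nu_b,\qquad
 \ln\frac{\sigma(\tau_0)}{\sigma(b)}=2\int_{\tau_0}^bp^2d\tau\le\frac C{\nu_b}.
 \label{hb}
\end{equation}
We claim that also
\begin{equation}
 b-\tau_0\le CT^2,\qquad T=T_0+|\ln\nu_b|, \label{time}
\end{equation}
where $T_0$ is a large constant.

For $\tau\le b$ we have $\eta(\tau)=-\int_\tau^b\e^{\tau-\tau'}p\,d\tau'$.
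Suppose that $\int p^2d\tau\le\delta^2$ over an interval
$[a,a+2T]\subset[\tau_0,b]$, where $\delta$ is a small constant. On the first
half of it, $|\eta|\le\delta+C\e^{-T}\nu_b^{-1/2}\le2\delta$. By (\ref{eta}),
$|N|\ge(\e^{T-1}-1)/2$ on $[a+T-1,a+T]$, and $|p|\le\delta$ somewhere there.
Lemma 6 then allows at most one more crossing, which is false.

So $\int p^2d\tau>\delta^2$ on every such interval. Let $D$ be the drop of
$L$ on it, and let $a'=a+2T$. By (\ref{mon}), $\nu$ drops by at most $D$, so
$H\ge H(a')-2D$ on the interval. Then (\ref{diss}) gives $H(a')\le3D$ and
$2\nu(a')\le D/\delta^2$. Hence $L(a')\le(3+\delta^{-2})D$, that is, $L$
decreases by a fixed factor on every interval of length $2T$. As
$L(b)\ge2\nu_b$, at most $CT$ disjoint ones fit into $[\tau_0,b]$. This
proves (\ref{time}), and shows that $\nu_b\to0$.

By (\ref{hb}) and (\ref{time}), the solution passes infinitely often through
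the set
\[
 W=\pm1,\quad \nu\le1/2,\quad H\le j\nu,\quad |\ln\sigma|\le j/\nu,\quad
 |\tau|\le j\ln^2\nu .
\]
On $W=\pm1$ we have $H=2r^2\Pi^2/\mu$. So for each sign of $\Pi$ the flux
element is
\[
 |\dot W|\,d\Pi\,d\mu\,d\ln\sigma\,d\tau
 =\tfrac14\,dH\,d\nu\,d\ln\sigma\,d\tau .
\]
The total flux is at most $Cj^3\int_0^{1/2}\ln^2\nu\,d\nu<\infty$. Therefore
almost no solution passes through this set infinitely often. \done

Let us turn to Problem 2.

\head{Proof of Theorem 2}
Let $s_k<t_k<s_{k+1}$ be the upward and downward passages through $p=1$ found
in Lemma 3. Then $z_k=z(s_k)\to\infty$ and $z(t_k)\to0$. Put
$y=\gamma pz=\dot u/u$ and $J=zp^2\e^{-p^2}$. System (\ref{pz}) gives the
exact relations
\begin{equation}
 2\,d(p+1/p)=-\gamma\,dz+p^{-1}d\ln z,\qquad d\ln J=\gamma p\,dz . \label{two}
\end{equation}

First consider $[s_k,t_k]$, where $z$ decreases. The first relation gives
\begin{equation}
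 2(p+1/p)=4+(1+o(1))(z_k-z)-\vartheta\ln(z_k/z),\qquad 0\le\vartheta\le1.
 \label{rise}
\end{equation}
At $\tau_k=\ln(1/r_k)$ we have $p=P_k=:P$ and $z=1/(\gamma P)$. So
(\ref{rise}) yields $P\sim z_k/2$. It also yields $\max pz\sim z_k^2/8$,
which by (\ref{dk}) is the first formula in (\ref{ext}).

While $z\ge z_k/2$ we have $d(1/p)/d\tau\le-z_k/3$, so this stage lasts at
most $3/z_k$. After it, and up to $\tau_k$, (\ref{rise}) gives $p\ge z_k/5$,
so this stage lasts $O(z_k^{-2}\ln z_k)$. Hence $r(s_k)\sim r_k$.

Since $\dot p\ge-p$, we have $p\sim P$ on $[\tau_k,\tau_k+1/P]$, and there
$z$ decreases by a factor larger than $\e^{P}$. So the integral of
$\gamma p\,|dz|$ over $[\tau_k,t_k]$ tends to $1$, and (\ref{two}) gives
\begin{equation}
 J(t_k)\sim P\exp(-P^2-1). \label{J}
\end{equation}
On that short interval $y\le2$. After it $y\le2P\e^{-P}$, and $p$ reaches $1$
in a time $O(\ln P)$. Thus $u(t_k)\sim u(\tau_k)$, that is,
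$r(t_k)\sim r_k/P$.

Next consider $[t_k,s_{k+1}]$, where $p\le1$ and $z$ increases to
$Z=z_{k+1}$. The second relation in (\ref{two}) integrates to
\begin{equation}
 J^{-1/2}=(\e/Z)^{1/2}+\int_z^Z\gamma\,\e^{p^2/2}\,d\sqrt z . \label{gap}
\end{equation}
So $y$ lies between two constant multiples of
$\sqrt z/(\sqrt Z-\sqrt z+Z^{-1/2})$. Fix a small $\delta$, and cut the
interval at $z=\delta Z$ and $z=(1-\delta)Z$. On the first part
$y=O(\sqrt\delta)$. The second part has bounded duration, and $p\to0$ on it
as $k\to\infty$. On the third part $1/y=O(\delta)$.

As $\delta$ is arbitrary, (\ref{gap}) gives $J(t_k)\sim1/Z$. Together with
(\ref{J}) and $P_{k+1}\sim Z/2$, this is the first formula in (\ref{law}).
Since $d(p^2)/d\tau=2p^2(y-1)$, the three parts contribute
$1+O(\sqrt\delta)$, $o(1)$ and $O(\delta)$ to $\int2p^2d\tau$. So
$\sigma(s_{k+1})\sim\sigma(t_k)/\e$. But $zr^2/\sigma$ is constant and
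$z(t_k)\sim\e/Z$. Hence $r(s_{k+1})\sim r(t_k)/Z$, which gives the second
formula in (\ref{law}).

On the same interval $pz=J\e^{p^2}/p\ge\sqrt{2\e}\,J(t_k)$. Asymptotic
equality holds at the first point with $p^2=1/2$, since $z=o(Z)$ there. This
completes (\ref{ext}).

Finally, (\ref{law}) gives $\tau_{k+1}\sim P_k^2$ and
$\ln\tau_{k+1}\sim2\tau_k$. So $\tau_{k+1}\ge\e^{\tau_k}$ and
$4\tau_{k+1}\le\e^{4\tau_k}$ for large $k$, and the count follows. \done

Now for Problem 3. In the variable $\rho=r/r_h$, the equations for $W$ and
$N$ contain $r_h$ only through the regular parameter $r_h^{-2}$. The local
existence theorem at a horizon (Proposition 1 of \cite{BFM}, restated in
Sec.~3 of \cite{BLM}) gives a solution analytic in $\rho$, $W_h$ and this
parameter, including its zero value. So if $r_h\to\infty$ and $W_h\to w_h$,
then $N\to1-1/\rho$ and $W\to w$ on compact intervals of $\rho>0$ on which
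$w$ exists. Here $w$ is the solution regular at $\rho=1$ of
\begin{equation}
 \rho(\rho-1)w''+w'=w^3-w,\qquad w(1)=w_h, \label{test}
\end{equation}
and primes on functions of $\rho$ denote $d/d\rho$.

\head{Proof of Theorem 3(a)}
Let $\psi=w_1-w_2$ be the difference of two solutions of (\ref{test}) with
$0\le w_2(1)<w_1(1)\le1$. The function
$h=(1/\rho-1)(\rho^2\psi'-2\rho\psi)$ obeys
\[
 h(1)=0,\qquad h'=(3-w_1^2-w_1w_2-w_2^2)\psi .
\]
So, going inward, $h<0$ and $\psi/\rho^2$ increases as long as both solutions
lie in $[0,1]$. A solution in $(0,1)$ increases inward and has bounded $w'$.
Taking $w_1\equiv1$, we see that it stays in $(0,1)$. In general
$2\psi(0)=-h(0)>0$. Hence $w_h\mapsto w_0=w(0)$ is an increasing
homeomorphism of $[0,1]$. Define $w_*$ as the value of $w_h$ for which
$w_0=1/3$.

Integrating (\ref{test}) twice from $\rho=1$ gives a Volterra equation with a
positive kernel and the nonlinearity $w(1-w^2)\le w$. So $w$ is bounded by
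the solution of the linearized equation, which is
$w_h\,{}_2F_1(a,\bar a;1;1-\rho)$ with $a=(-1+i\sqrt3)/2$. Gauss's formula
gives $w_0\le w_h\cosh(\pi\sqrt3/2)/\pi<2.43\,w_h$, and so $w_*>0.137$. The
known explicit solution \cite{BCC},
\begin{equation}
 1/(1+w)=3/4+(2/\sqrt3-1)(\rho-3/4), \label{exact}
\end{equation}
has $w_h=2-\sqrt3$ and $w_0=1/\sqrt3$. So $w_*<2-\sqrt3$.

It suffices to consider a sequence with $r_h\to\infty$ and
$W_h\to w_h\in(0,1)\setminus\{w_*\}$. We show that its late members have no
turn, are of type {\sf O}, and satisfy
\begin{equation}
 W_0\to w_\infty=\frac{1+3w_0^2}{4w_0}. \label{jump}
\end{equation}
(Formally, this jump also follows from the approximate map of \cite{BLM}.)
Note that $w_\infty<1$ for $w_h>w_*$, and $w_\infty>1$ for $w_h<w_*$.

Put $\sigma(r_h)=1$. At a small fixed $\rho_1$ we have
$\mu\sim(1-\rho_1)r_h$. Further in, as long as $0<W<1$ and $\mu\ge r_h/2$, we
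have $0<\Pi\le1/r$ and $p\le2/r_h$. So $W$ changes by at most $2\rho_1$, and
$\mu$ loses at most $1/r$. These bounds therefore persist down to
$r=r_h^{-1/2}$. At that point $W\to w_0$, $u\to0$ and $\Delta\to-\infty$.
Apply Lemma 5 there, rescale $\sigma$ so that $\mu_1=1$, and let $\theta\to0$
slowly enough. We reach, without a turn, times $\tau_2$ at which
\[
 W\to w_0,\qquad \nu\to0,\qquad L\to1,\qquad
 \Pi\to\Pi_*=w_0/(1-w_0^2),\qquad \sigma/r=O(1).
\]

By (\ref{mon}), $3\dot\nu\le\dot L+4\Pi\dot W\le0$. Fix a small $\delta$. As
long as $|\Pi-\Pi_*|\le\sqrt\delta$, it follows that $W$ is increasing and
bounded, and
\[
 L=4\Pi_*(w_\infty-W)+O(\sqrt\delta).
\]
Where $|V|\ge\delta$ we have $|\dot\Pi|\le C|\dot\nu|/\delta$, so these times
change $\Pi$ by $o(1)$. If $|V|<\delta$ at a time $\tau$, then $L>0$ and
$w_\infty\ne1$ force $L\ge c$ there. Hence $H\ge c/2$ on $[\tau_2,\tau]$, and
(\ref{diss}) gives $\tau-\tau_2\le C$ and so $\sigma/r\le C$. These times
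change $\Pi$ by $O(\delta)$. Thus the bound on $\Pi$ holds forever, and there
is neither a turn nor a horizon. The limit of $L$ at $r=0$ is that of $2\nu$,
which is $o(1)$. As $\delta$ is arbitrary, (\ref{jump}) follows. On the way,
$K$ takes any given small value at a point where $W$ is close to $w_\infty$
and $r=o(1)$. By Lemma 3 the type is {\sf O}. \done

\head{Proof of Theorem 3(b)}
Take $n$-node black holes with $r_h\to\infty$ and $W_h\to w_h\in[0,1]$.
Then $|w|\le1$ for $\rho\ge1$. By part (a), it is enough to show that
$w_h\ne0,1,w_*$, and that $w_h=2-\sqrt3$ if $n=1$. In the last case
(\ref{exact}) and (\ref{jump}) give $W_0\to\sqrt3/2$.

If $w_h=0$, then $W/W_h$ tends to a nonzero solution of
$\rho(\rho-1)\psi''+\psi'+\psi=0$. Its exponents at infinity are
$(1\pm i\sqrt3)/2$, so it has infinitely many zeros. This is impossible for
fixed $n$.

If $w_h=1$, then $(1-W)/(1-W_h)\to\rho^2$. So $f=2\Delta W'^2-V^2$ is
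positive at $\rho=3$. By (\ref{eym}),
\[
 (\sigma f)'=2r\sigma W'^2(3N-1),\qquad (\sigma NW')'=\sigma WV/r^2,\qquad
 (r-rN)'=2NW'^2+V^2/r^2 .
\]
The second equation gives $|NW'|\le1/r_h$. While $N>1/3$, the first shows
that $W$ is monotone, and then the third shows that $r-rN$ grows by at most
$5/r_h$. So $N>1/3$ for all $\rho\ge3$. Hence $f\ge c$ and $r|W'|\ge c$,
contradicting $|W|<1$.

For $0<w_h<1$, put $\phi=1/(1+w)$. Equation (\ref{test}) becomes
\begin{equation}
 \rho(\rho-1)(2\phi'^2-\phi\phi'')-\phi\phi'=(1-\phi)(1-2\phi). \label{phi}
\end{equation}
Differentiating it, we find that $Q=(4\rho-3)\phi'-4\phi+3$ and
$R=(\rho-1)^2\phi''/\phi^3$ satisfy
\[
 Q'=(4\rho-3)\phi'',\qquad R'=\frac{(\rho-1)\phi'}{\rho\phi^4}\,Q .
\]
This has two consequences.

(i) If $\phi'>0$, $Q>0$ and $R\ge0$ at some $\rho\ge1$, then $w$ goes below
$-1$. Indeed, $\phi'$, $Q$ and $R$ increase from there. If $\phi$ stayed
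finite, then for large $\rho$ we would have $\phi\ge c\rho$ and
$\phi''\ge c\phi^3/\rho^2$. This gives $\phi\ge c\rho^3$ and
$\phi''\ge c\phi^{7/3}$, which forces a blow-up. So $w$ reaches $-1$, and it
does so transversally by uniqueness.

(ii) If $Q(1)<0$, then $w$ decreases to a local minimum in $(-1,0)$. Indeed,
$Q$ and $R$ decrease, and $\phi$ is concave, while $\phi'>0$. If this lasted
forever, then $\phi''\le-c\phi^3/\rho^2$ for large $\rho$. Integration to
infinity gives $\phi'\ge c\phi^3/\rho$, and $\phi^{-2}$ would become
negative. So $w'$ has a first zero, and by (\ref{test}) $w<0$ there.

At $\rho=1$ we have $\phi'>0$, $R=0$ and $\phi Q=-6\phi^2+6\phi-1$. So $Q(1)$
has the sign of $w_h-(2-\sqrt3)$, and (i) gives $w_h\le2-\sqrt3$. If the
inequality is strict, then by (ii) $W$ has a minimum in $(-1,0)$ after its
first node. Outside the horizon $W$ has no maximum in $(-1,0)$, so a second
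node follows. This settles $n=1$.

It remains to exclude $w_h=w_*$. With $\rho=\cosh^2(\chi/2)$, equation
(\ref{test}) reads
\[
 w_{\chi\chi}=\beta w_\chi-w(1-w^2),\qquad
 \beta=\frac{\rho-3/2}{\sqrt{\rho(\rho-1)}},
\]
where $\beta$ increases with $\rho$. Up to the first zero of $w$, which exists
by (ii), equation (\ref{test}) gives $|w'|\le w_*$. So this zero has
$\rho\ge2$. The function $w_\chi^2+w^2-w^4/2$ has the $\rho$-derivative
$(2\rho-3)w'^2$. Hence at the zero $w_\chi^2\ge w_*^2(3/4-w_*^2/2)$, and
$|w_\chi|>0.1179$.

We now compare $|w_\chi|$, as a function of $w$, with the speed of the linear
oscillator $x_{\chi\chi}=2\Omega\sin\alpha\,x_\chi-\Omega^2x$. Put
$G_\pm=\exp[(\pi/2\pm\alpha)\tan\alpha]$. A unit speed at $x=0$ takes this
oscillator to the amplitude $G_+/\Omega$. A unit amplitude returns it to
$x=0$ with the speed $\Omega G_-$.

On the way out, $\beta>0.35$ and the restoring force is at most $|w|$. With
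$\Omega=1$ and $2\sin\alpha=0.35$ we have $G_+>1.36$, so the amplitude of $w$
exceeds $0.16$. The phase $\arctan(w/w_\chi)$ grows at a rate at most $1$, so
this takes a $\chi$-time at least $\pi/2$. Afterwards $\rho>7.5$ and
$\beta>0.85$. On the way back, for $|w|\le0.16$, the restoring force is at
least $\Omega^2|w|$ with $\Omega=0.98$. With $2\Omega\sin\alpha=0.85$ we have
$G_->1.7$. So $w$ reaches a second zero with
$|w_\chi|>0.16\cdot0.98\cdot1.7>0.26$.

Apply (i) to $-w$ at this zero. There $\phi=1$ and
$\phi'=|w_\chi|/\sqrt{\rho(\rho-1)}$, so $Q>3.86\cdot0.26-1>0$, and $R>0$ by
(\ref{phi}). Hence $w$ leaves $[-1,1]$, a contradiction. \done

A hierarchy of solutions of types {\sf S} and {\sf C} was proposed in
\cite{BLM}, where two generations were found numerically. We now construct an
infinite hierarchy, together with its limit.

\head{Proof of Theorem 3(c)}
Fix a large $r_h$, label the solutions by $\lambda=W_h$, and count the event
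horizon as turn number $0$. We construct nested closed intervals in $(0,1)$,
with ends $a_k$, $b_k$ in either order, which have two properties:
\begin{itemize}
\item every solution in the $k$-th interval has a $k$-th turn, with $W>0$
 there;
\item after that turn, neither $a_k$ nor $b_k$ has another turn, $a_k$ has no
 crossing, and $b_k$ has a crossing.
\end{itemize}
By (\ref{jump}) we can start with fixed $a_0>w_*>b_0$.

Move from $b_k$ toward $a_k$, and let $a$ be the first value for which no
crossing follows the $k$-th turn. For this solution $|\Pi|$ keeps growing, so
it is not of type {\sf C} or {\sf X}. It does not enter the trap, since then
its neighbors would not cross either. So it is of type {\sf S}. Take
$a_{k+1}$ close to $a$, on the side of $b_k$. By Lemma 6, its crossing is
followed by exactly one turn, with $W>0$, and by no more crossings.

Move from $a_{k+1}$ toward $b_k$, and let $b$ be the first value without a
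$(k+1)$-th turn. Before $b$, this turn has $W>0$ by continuity, because no
turn occurs at $W=0$. So after its $k$-th turn the solution $b$ is monotone,
crosses $W=1$, and has $W\ge0$. Hence it is not of type {\sf S} or {\sf X}.
It does not enter the trap, since then its neighbors would not turn again. So
it is of type {\sf C}.

Let $\lambda\to b$ from the side of $a_{k+1}$. By Lemma 1 and continuity, we
can choose times $\tau_1$, between the $k$-th and $(k+1)$-th turns, at which
$\mu_1\to0$ and $(r,W,\sigma,B)\to(r_-,W_-,\sigma_-,\ell)$. On
$[\tau_1,\tau_1+\sqrt{\mu_1}]$, as far as the solution exists, we have
$\mu=o(1)$ and $B=\ell+o(1)$, because $L$ is bounded. Then (\ref{cs}) gives,
uniformly,
\[
 -\dot\mu=\ell\sigma/\sigma_-+o(1),\qquad
 2\mu p^2=\ell(1-\sigma/\sigma_-)+o(1).
\]
So a turn or a horizon can occur in this interval only while
$\sigma\ge\sigma_-/2$. During that time $W=W_-+o(1)$ and $\Pi$ is strictly
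monotone, so at most one such event occurs. It is not a horizon, since the
$(k+1)$-th turn must come first. Thus $\mu>0$ on the whole interval, which
forces $\sigma=o(1)$ at its end. There $\nu+\sigma V^2/r\to0$ and $H\to\ell$.
By Lemma 7, during the next unit of time $W$ runs monotonically to
arbitrarily large $|W|$, with large $|u|$. By (\ref{esc}) it never turns
again. So the $(k+1)$-th turn is the last one and is followed by a crossing.
Any such $\lambda$ close to $b$ serves as $b_{k+1}$.

The solutions $a$ and $b$ have exactly $k$ turns inside the horizon, so they
are distinct for different $k$. A point common to all the intervals gives
infinitely many turns. By Lemma 1 this solution reaches $r=0$, and so it is
of type {\sf X}. \done

A solution of type {\sf X} either has no limit $W_0$, or has $W_0=\pm1$
without being of the Schwarzschild type. Neither case is allowed by the
classification theorem of \cite{Z00}.

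The published numbers illustrate these results, although they play no part in
the proofs. For the black hole studied in \cite{Z97}, Table II of \cite{DGZ}
lists $r=0.0432$, $W=-0.881410$, $U=27.89$, $\Delta=-0.0252$ at the first
maximum of $\Delta$. These values give $K\approx-0.25$ and
$I\approx[-0.944,-0.881]$, so the point is already in the trap. By
(\ref{ext}), $|\Delta|_{\min}|\Delta|_{\max}^2\to4V_0^6/\e$. The tabulated
second minimum and third maximum of $\Delta$ give $9.0\cdot10^{-6}$ for the
left side, while the right side is $8.8\cdot10^{-6}$.

Thus the infinite oscillations are a proved property of almost every interior
solution, and of all large colored black holes with a given node number. Once
the inequalities of Lemma 3 hold at a single point, no further integration is
needed to establish them. Two limitations remain. The thresholds for $r_h$ in
Theorem 3, like the constant $\kappa$, are not explicit. Also, the measure in
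Theorem 1 refers to the three-parameter family of all interior solutions. For
the two-parameter family with a regular event horizon of arbitrary radius,
the classification, the openness of type {\sf O} and Theorem 2 all apply, but
we have not proved that the exceptional pairs $(r_h,W_h)$ have zero area.

\end{document}
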